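\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\Harr}{Harr}
\def\kk{\mathbf k}\def\ZZ{\mathbb Z}\def\ot{\otimes}\def\id{\mathrm{id}}
\def\g{\mathfrak g}\def\dd{\mathfrak d}\def\pr{\mathrm{pr}}
\def\B{\mathcal B}\def\cS{\mathcal S}\def\F{\mathcal F}
\def\N{\mathcal N}\def\Z{\mathcal Z}\def\E{\mathcal E}
\def\Ass{\mathit{Ass}}\def\Com{\mathit{Com}}\def\Lie{\mathit{Lie}}
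\def\Dend{\mathit{Dend}}\def\Dias{\mathit{Dias}}\def\Zinb{\mathit{Zinb}}
\def\Leib{\mathit{Leib}}\def\Perm{\mathit{Perm}}\def\PL{\mathit{PreLie}}
\def\Pois{\mathit{Pois}}\def\Br{\widehat{\mathcal Br}}

\title[Derivations and natural operations]{Derivations and natural operations on operadic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batanin and Markl showed that the natural operations on the Hochschild complex form an $E_2$-operad. We study the operad $\B_P$ of natural operations for an arbitrary Koszul operad $P$. We show that an operation is determined up to homotopy by its values on derivations, and deduce a formula for the cohomology of $\B_P$. We prove Markl's conjecture that $\B_P$ and $\B_{P^!}$ have the same homotopy type. We identify this type for the classical and Loday-type operads, and find all natural cohomology operations for Poisson $d$-algebras.
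\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The cochain complex of an algebra over a Koszul operad $P$ carries many operations given by universal formulas. Markl assembled them into a dg operad $\B_P$ and asked for its homotopy type and its cohomology \cite[Problem~1]{M}. Batanin and Markl \cite{BM}, building on \cite{BB,BBM}, settled the associative case: the answer is the chain operad of the little disks. Their proof rests on the cosimplicial structure of the Hochschild complex, which has no counterpart for general $P$.

For other operads, most results construct operations without showing that there are no others. Chains on the little disks act on dendriform and diassociative cochains \cite{Y}, and more generally for binary nonsymmetric Koszul operads \cite{V}. The cochains of a Poisson $d$-algebra form a homotopy $(d+1)$-algebra \cite{T,CaW}. The complex $\B_P(0)$ of constants has been computed in several cases \cite{M,W,DK}. The closest result in all arities is due to Willwacher \cite{W2} and Dotsenko and Khoroshkin \cite{DK}. It says that the operad $\mathrm{Tw}(\PL)$, whose operations are built from the pre-Lie product and the structure cochain, is equivalent to $\Lie$. In substance this settles the case $P=\Lie$.

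We treat all Koszul operads at once. {\bf Theorem~A} says that restricting operations to derivations is a quasi-isomorphism. It replaces $\B_P(n)$ by a much smaller complex, in which the input cochains no longer have varying arities, and it expresses $H^*(\B_P)$ as a free right module over $\Lie$.

The small complex is symmetric in $P$ and $P^!$, but it is not an operad. {\bf Theorem~B} lifts the symmetry to an equivalence of operads $\B_P\simeq\B_{P^!}$, which proves \cite[Conjecture~5]{M}.

In {\bf Theorem~C} we evaluate the small complex. Over the integers, the conclusion of Batanin and Markl holds also for dendriform and diassociative algebras. For commutative, Leibniz, Zinbiel, pre-Lie and permutative algebras the intrinsic bracket generates everything. For Poisson $d$-algebras with $d\geq2$, the expected analog of \cite{BM} is false: one obtains the operad of $(d+1)$-algebras with scalars extended to an algebra built from graph cohomology.

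We do not obtain a small \emph{operad} model of $\B_P$ for every $P$, and in the Poisson case we determine the cohomology operad only. As in \cite{M}, algebras are non-unital and cochains have at least one argument.

\medskip\noindent{\bf Conventions.}
We work over a commutative ring $\kk$, with differentials of degree $+1$ and the Koszul sign rule. Operadic notation follows \cite{LV}. The symbol $\circ$ denotes the composite product, and the tensor product of operads is taken aritywise. Operads denoted $P$, $O$, $K$ have no arity zero part. We often use that a complex with a complete descending filtration $F^0\supset F^1\supset\cdots$, where $F^0$ is the whole complex, is acyclic if its graded pieces are.

\section{Main results}\label{main}

For a dg cooperad $C$ and a dg operad $O$, the product $\prod_{l\ge1}\Hom_{S_l}(C(l),O(l))$ has an internal differential $\partial$ and a convolution pre-Lie product $\star$, see \cite[Section~6.4]{LV}. The commutator $[-,-]$ of $\star$ is the \emph{intrinsic bracket}.

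\begin{definition}\label{pair}
A \emph{Koszul pair} is a twisting morphism $\kappa:C\to P$ from a dg cooperad to a dg operad such that
\begin{itemize}
\item[(a)] $C(0)=P(0)=0$ and $C(1)=P(1)=\kk$,
\item[(b)] $C(l)$ and $P(l)$ are bounded complexes of finitely generated projective $\kk[S_l]$-modules,
\item[(c)] the twisted composite products $C\circ_\kappa P$ and $P\circ_\kappa C$ are acyclic in arities $\geq2$.
\end{itemize}
\end{definition}

\begin{example}
Over a field of characteristic zero, a finitely generated binary Koszul operad forms a Koszul pair with its Koszul dual cooperad. Any dg operad satisfying (a) and (b) forms one with its bar construction. The operads $\Ass$, $\Dend$ and $\Dias$ give Koszul pairs over $\ZZ$, because they come from nonsymmetric operads that are Koszul over every field \cite{L}.
\end{example}

Fix a Koszul pair. For a dg operad $O$ under $P$ put
\[
\g(O):=\prod_{l\geq1}\Hom_{S_l}(C(l),O(l)),\qquad df:=\partial f+[\kappa,f].
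\]
For a $P$-algebra $A$, the complex $\g(\End_A)$ is the operadic cochain complex of $A$, with $\Hom(A,A)$ placed unshifted. The same formula defines $\g(M)$ for an infinitesimal $P$-bimodule $M$, that is, a collection which admits partial compositions with $P$ on both sides.

Let $K=K(x_1,\ldots,x_n)$ be obtained from $P$ by freely adjoining $n$ copies of the collection $C$. Write $x_i(c)$ for $c\in C$ in the $i$th copy, so that $x_i\in\g(K)^0$. Extend the differential of $P$ to a derivation of $K$ by requiring
\begin{equation}\label{dK}
\partial x_i=x_i\star\kappa-\kappa\star x_i .
\end{equation}
It squares to zero because $\partial\kappa+\kappa\star\kappa=0$. Thus $K$ is the universal operad under $P$ with $n$ cocycles of degree zero. Let $K_n\subset K$ be the \emph{multilinear part}, in which each $x_i$ occurs exactly once.

\begin{definition}
The complex of \emph{natural operations} of arity $n\geq0$ is $\B_\kappa(n):=\g(K_n)$.
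\end{definition}

Given cochains $f_1,\ldots,f_n\in\g(O)$, we may replace $x_i(c)$ by $f_i(c)$ and compose in $O$. By \eqref{dK}, this \emph{substitution} is a chain map $\g(O)^{\ot n}\ot K_n\to O$. It induces an action $\B_\kappa(n)\ot\g(O)^{\ot n}\to\g(O)$. Taking for $O$ the operads $K$ themselves makes $\B=\B_\kappa$ a dg operad. The intrinsic bracket gives a morphism $\Lie\to\B$.

For a Koszul operad with its canonical pair we write $\B_P$. Expanding the elements of $K_n$ as trees, one recovers the operad of \cite[Section~7]{M}.

Let $T=\kk\langle D_1,\ldots,D_n\rangle$ be the tensor Hopf algebra on primitive generators of degree zero. The operad $P\rtimes T$ of $P$-algebras with $n$ derivations has components $P(l)\ot T^{\ot l}$. Composing with $P$ at an input applies the coproduct of $T$, and composing at the output inserts units. Each $D_i$ is a cocycle in $\g(P\rtimes T)$ supported in arity one. Hence $x_i\mapsto D_i$ defines a morphism $\rho:K\to P\rtimes T$, and a chain map
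\[
\rho:\B(n)\longrightarrow\cS(n):=\prod_{l\geq1}\Hom_{S_l}\big(C(l),P(l)\ot N_n^l\big),
\]
where $N_n^l$ is the multilinear part of $T^{\ot l}$.

The complex $\cS(n)$ uses only the coproduct and the unit of $T$. Replacing $T$ by the symmetric coalgebra $\Sym(w_1,\ldots,w_r)$, we obtain complexes
\[
\F(r):=\prod_{l\geq1}\Hom_{S_l}\big(C(l),P(l)\ot(\kk^l)^{\ot r}\big),\qquad r\geq0 .
\]
The $i$th factor $\kk^l$ records which input carries $w_i$.

\begin{theoremA}
Let $\kappa:C\to P$ be a Koszul pair.
\begin{enumerate}
\item The map $\rho:\B(n)\to\cS(n)$ is a surjective quasi-isomorphism for each $n\geq0$.
\item For each $b\in H^*(\B(n))$, the following identity holds in $H^*(\B(n+1))$:
\[
[x_0,b(x_1,\ldots,x_n)]=\sum_{i=1}^nb(x_1,\ldots,[x_0,x_i],\ldots,x_n).
\]
\item Over a field of characteristic zero, $H^*(\B)\cong H^*(\F)\circ\Lie$ as right $\Lie$-modules.
\end{enumerate}
\end{theoremA}

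\begin{corollary}\label{H0}
For every ungraded binary Koszul operad $P$ with $0<\dim P(2)<\infty$, over a field of characteristic zero, the map $\Lie\to H^0(\B_P)$ is an isomorphism.
\end{corollary}

The transpose $\kappa':P^*\to C^*$ of a Koszul pair is again a Koszul pair, since its twisted composite products are dual to those of $\kappa$.

\begin{theoremB}
For every Koszul pair, the dg operads $\B_\kappa$ and $\B_{\kappa'}$ are connected by a zigzag of quasi-isomorphisms. In particular, $\B_P\simeq\B_{P^!}$ for every finitely generated binary Koszul operad over a field of characteristic zero.
\end{theoremB}

The arity zero part of this statement is known \cite{M,DK}. The theorem also shows that natural operations do not depend on the complex chosen to compute the cohomology.

\begin{corollary}\label{inv}
Over a field of characteristic zero, the homotopy type of $\B_\kappa$ depends only on $P$. It is preserved by quasi-isomorphisms between operads satisfying {\rm(a)} and {\rm(b)} of Definition~\ref{pair}.
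\end{corollary}

Let $\B^{[d]}$ be the operadic suspension of $\B$ that acts on $\g(O)[-d]$. For $d\geq1$, let $\Pois_d$ be the operad of Poisson algebras with bracket of degree $1-d$. For $d\geq2$ it is the homology of the little $d$-disks with reversed grading. When $P=\Pois_d$, the complex $\g(O)[-d]$ has a commutative cup product, recalled in Section~\ref{secC}. It makes
\[
R_d:=\kk\oplus H^*(\B_{\Pois_d}(0))[-d]
\]
a unital graded commutative algebra.

\begin{theoremC}
In {\rm(1)} let $\kk=\ZZ$. In {\rm(2)} and {\rm(3)} let $\kk$ be a field of characteristic zero.
\begin{enumerate}
\item For $P=\Ass$, $\Dend$, $\Dias$, the operad $\B_P^{[1]}$ is quasi-isomorphic to the singular chain operad of the little disks, with reversed grading and with zero in arity $0$.
\item For $P=\Com$, $\Lie$, $\Zinb$, $\Leib$, $\PL$, $\Perm$, the map $\Lie\to\B_P$ is a quasi-isomorphism.
\item For $P=\Pois_d$, the constants, the cup product and the intrinsic bracket give isomorphisms
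\[
R_d\ot\Pois_{d+1}(n)\cong H^*(\B^{[d]}_P(n)),\qquad n\geq1,
\]
compatible with the operad structures.
\end{enumerate}
\end{theoremC}

The case $\Ass$ is the non-unital form of the theorem of \cite{BM}, apart from the omission of cochains with no arguments. The case $\Lie$ is \cite[Conjecture~7]{M}, for which see \cite{W2,DK}. We reprove both along the way.

\begin{remark}
For $d\geq2$, Willwacher \cite[Theorem~1.3]{W} identifies the graded vector space $R_d$ with the completed symmetric algebra on
\[
\Big(H^*(\mathsf{GC}_d)\oplus\kk\oplus\bigoplus_{j\geq1,\ j\equiv2d+1\ (4)}\kk[d-j]\Big)[-d-1],
\]
where $\mathsf{GC}_d$ is Kontsevich's graph complex. So $\B^{[d]}_{\Pois_d}$ is not an $E_{d+1}$-operad, even in positive arities. For example, by \cite[Theorem~1.1]{W}, the vector space $\mathfrak{grt}_1$ embeds into the unary cohomology operations of degree $3$ for Gerstenhaber algebras.
\end{remark}

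\begin{center}{\bf Plan for the proofs.}\end{center}

\noindent{\bf Section~\ref{secA}.} We filter $K_n$ so that its graded pieces become tensor products of Koszul complexes. This gives Theorem~A.

\noindent{\bf Section~\ref{secB}.} We let $\B_{\kappa'}$ act on derivations of the bar-cobar resolution and deduce Theorem~B from Theorem~A.

\noindent{\bf Section~\ref{secC}.} We compute the cohomology of the small complexes and prove Theorem~C.

\noindent{\bf Appendix~\ref{app}.} We construct the two contracting homotopies needed for dendriform and Zinbiel algebras.

\section{Derivations and proof of Theorem~A}\label{secA}

For $n=1$, the next statement is close to Doubek's resolution of the operad of algebras with a derivation \cite{D}.

\begin{proposition}\label{res}
The map $\rho:K_n(l)\to P(l)\ot N^l_n$ is a quasi-isomorphism with an $S_l$-equivariant section.
\end{proposition}

\begin{proof}
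In the coproduct $K$, every monomial has a normal form in which elements of $P$, possibly identities, alternate with generators $x_i(c)$. Group each $x_i(c)$ with the elements of $P$ attached to its inputs. Then, as a graded module,
\[
K_n(l)=\bigoplus_\tau P(\mathrm{in}(v_0))\ot\bigotimes_{i=1}^n(C\circ P)(\mathrm{in}(v_i)).
\]
The sum runs over the finitely many rooted trees $\tau$ with $l$ labeled legs, root vertex $v_0$ and further vertices $v_1,\ldots,v_n$, each having a nonempty set $\mathrm{in}(v_i)$ of inputs. Put
\[
\varphi(\tau):=\sum_{i=1}^n\mathrm{dist}(v_i,v_0)\,\big(|\mathrm{in}(v_i)|-1\big).
\]

The internal differentials and the term $x_i\star\kappa$ of \eqref{dK} preserve $\tau$. At $v_i$ they form the differential of $C\circ_\kappa P$. The term $\kappa\star x_i$ produces an element of $P$ of arity $\geq2$, which is absorbed by the parent of $v_i$. It therefore transfers $s\geq1$ inputs from $v_i$ to its parent. No distance to the root increases, so $\varphi$ drops by at least $s$.

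Thus $\varphi$ defines a finite filtration by subcomplexes, whose graded pieces are sums of the complexes
\[
P(\mathrm{in}(v_0))\ot\bigotimes_{i=1}^n(C\circ_\kappa P)(\mathrm{in}(v_i)).
\]
If $\varphi(\tau)>0$, some $v_i$ with $i\geq1$ has at least two inputs. Its factor is a bounded acyclic complex of projective $\kk$-modules, hence contractible. So the inclusion of the subcomplex $\varphi=0$ is a quasi-isomorphism. This subcomplex consists of elements of $P(l)$ with words in the unary generators $x_i(1)$ attached to their inputs, and $\rho$ maps it isomorphically onto $P(l)\ot N_n^l$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
(1) Surjectivity follows from the section in Proposition~\ref{res}. The kernel of $\rho:\B(n)\to\cS(n)$ has a complete filtration by $l$, and $[\kappa,-]$ raises $l$. Each graded piece is obtained by applying $\Hom_{S_l}(C(l),-)$ to an acyclic complex. It is acyclic by Definition~\ref{pair}(b).

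(2) Represent $b$ by a cocycle and let $u$ be the difference of the two sides. It is a cocycle, so by (1) it suffices to show $\rho(u)=0$. The map
\[
a(o):=D_0\circ o-\sum_jo\circ_jD_0
\]
is a derivation of the operad $P\rtimes\kk\langle D_0,\ldots,D_n\rangle$. It vanishes on $P$ and sends $D_i$ to $[D_0,D_i]$. Moreover $[D_0,f]=a\circ f$ for every cochain $f$. Applying $a$ to $b(D_1,\ldots,D_n)$ gives $\rho(u)=0$.

(3) Let $L$ be the free Lie algebra on the $D_i$. Symmetrization is an isomorphism of coaugmented coalgebras $\Sym(L)\cong T$, natural for maps of Lie algebras. Taking multilinear parts gives
\[
N_n^l\cong\bigoplus_{\{J_1,\ldots,J_r\}}(\kk^l)^{\ot r}\ot\Lie(J_1)\ot\cdots\ot\Lie(J_r),
\]
summed over the partitions of $\{1,\ldots,n\}$. Hence $\cS\cong\F\circ\Lie$ as dg right $\Lie$-modules, where $\Lie$ acts on $\cS$ by substituting commutators for the $D_i$. The map $\rho$ is $\Lie$-linear, because the intrinsic bracket of two derivations is their commutator. Now apply (1) and the K\"unneth formula.
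\end{proof}

\begin{proof}[Proof of Corollary~\ref{H0}]
Here the $l$th factor of $\cS(n)$ lies in degree $l-1$. The differential sends $a\in\cS(n)^0=N_n^1$ to $\kappa\ot(a\ot1+1\ot a-\Delta a)$. Since $\kappa\neq0$, its kernel is the space $\Lie(n)$ of multilinear primitives.
\end{proof}

\section{The bar-cobar resolution and proof of Theorem~B}\label{secB}

Write $P':=C^*$, and denote by $\g'$, $\B'$, $\cS'$, $\rho'$ the objects attached to $\kappa'$. We use the principle that an algebra and its Koszul dual have equivalent deformation complexes, compare \cite{K}. The passage from a bimodule to a zigzag of operads follows Campos and Willwacher \cite{CW}.

Let $O$ be a dg operad under $P$. Right $O$-modules form a symmetric monoidal category, with
\[
(X_1\ot X_2)(J)=\bigoplus_{J=J_1\sqcup J_2}X_1(J_1)\ot X_2(J_2),
\]
and $O$ is a $P$-algebra in this category. Its bar construction is the cofree conilpotent $C$-coalgebra $X=C\circ O$. Let $\pr:X\to O$ be the projection onto the cogenerators.

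As a graded right module, $X$ is free on $C$, so $\g(O)=\Hom_O(X,O)$. Each $f\in\g(O)$ lifts to a unique coderivation $\tilde f$ of $X$ with $\pr\tilde f=f$. This lift preserves brackets, and $d_X=\partial+\tilde\kappa$. The coalgebra structure of $X$ is a morphism from $P'$ to the coendomorphism operad
\[
O'(m):=\Hom_O(X,X^{\ot m}),\qquad m\geq1 .
\]
Therefore $\B'$ acts on $\dd(O):=\g'(O')$.

Since $X(0)=0$, the group $S_m$ freely permutes the summands of $X^{\ot m}(l)$, and these vanish for $m>l$. Identifying invariants with coinvariants by the norm map, we get
\begin{equation}\label{dO}
\dd(O)=\Hom_O(X,P\circ X)=\prod_{l\ge1}\Hom_{S_l}\big(C(l),(P\circ C\circ O)(l)\big).
\end{equation}
An element $\phi$ of this space extends to a derivation $\hat\phi$ of the free $P$-algebra $\Omega:=P\circ X$. By the definition of composition in $O'$, we have $\phi\star\psi=(-1)^{|\phi||\psi|}\hat\psi\phi$. The differential of $\dd(O)$ is therefore the commutator with $d_\Omega=d_X-\hat\kappa'$, which is the cobar differential.

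Let $\varepsilon:\Omega\to O$ be the bar-cobar counit, that is, the map of dg $P$-algebras extending $\pr$. Define
\[
\iota:\g(O)\to\dd(O),\quad\iota(f):=\tilde f,\qquad\quad
\pi:\dd(O)\to\g(O),\quad\pi(\phi):=\varepsilon\phi .
\]
A coderivation commutes with $\hat\kappa'$, so $\iota$ is a chain map. The identities $\varepsilon\phi\tilde\kappa=\pi(\phi)\star\kappa$ and $\varepsilon\hat\phi\hat\kappa'=(-1)^{|\phi|}\kappa\star\pi(\phi)$ on $X$ show that $\pi$ is a chain map too. Clearly $\pi\iota=\id$.

Now take $O=K(x_1,\ldots,x_n)$ and let $\N(n)\subset\dd(O)$ be the multilinear part. Substitution for the $x_i$ in \eqref{dO} makes $\N$ a dg right $\B$-module. The maps $\iota$, $\pi$ and the action of $\B'$ use only the structure maps of $C$ and $P$ and composition in $O$. They therefore commute with substitution. We obtain a splitting of dg right $\B$-modules and a morphism of dg operads,
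\[
\N=\iota(\B)\oplus\Z,\qquad\B'\longrightarrow\End_\N,
\]
where $\Z:=\ker\pi$ and $\End_\N(r):=\Hom_\B(\N^{\ot r},\N)$.

\begin{lemma}\label{contr}
The right $\B$-module $\Z$ has a $\B$-linear contracting homotopy.
\end{lemma}

\begin{proof}
Split the $l$th factor of \eqref{dO} according to the arity $m$ of the element of $P\circ C$, where $1\leq m\leq l$. Give this summand the weight $2l-m$. Each weight occurs for finitely many pairs $(l,m)$, so the filtration by weight is complete.

Let $d_0$ be the part of the differential that comes from the internal differentials and from postcomposition with the differential of $P\circ_\kappa C$. It preserves the weight. The three remaining terms raise it:
\begin{itemize}
\item postcomposition with $\tilde\kappa$ fixes $l$ and lowers $m$;
\item precomposition with $\tilde\kappa$ raises $l$ and fixes $m$;
\item the term $\hat\phi\hat\kappa'$ raises $l$ and $m$ by the same positive amount.
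\end{itemize}
Similarly, $\pi$ fixes $l$ and lowers $m$ to $1$, while $\iota(f)$ is $f$ plus terms in which $l$ and $m$ are raised equally. So $\iota\pi$ agrees, up to terms that raise the weight, with the projection $\pi_1$ onto the summands $m=1$.

For $m\geq2$, the complex $(P\circ_\kappa C)(m)$ is bounded, acyclic and $\kk[S_m]$-projective. Choose an equivariant contraction of it. Postcomposition with these contractions, extended by zero for $m=1$, is a $\B$-linear operator $h$ on $\N$ with $[d_0,h]=\id-\pi_1$.

Put $e:=\id-\iota\pi$. The $\B$-linear chain map $u:=[d,ehe]=e[d,h]e$ equals the identity on $\Z$ up to terms that raise the weight. It is therefore invertible on $\Z$, and $ehe\,u^{-1}$ is the required contraction.
\end{proof}

\begin{lemma}\label{theta}
The chain map $\theta:\B'(n)\to\B(n)$ given by $\theta(b'):=\pi\,b'(\iota x_1,\ldots,\iota x_n)$ is a quasi-isomorphism.
\end{lemma}

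\begin{proof}
By naturality, $\rho\theta(b')=\pi\,b'(\tilde D_1,\ldots,\tilde D_n)$, computed for $O=P\rtimes T$. The $\tilde D_i\in O'(1)$ are closed coderivations, so they define a morphism $P'\rtimes T\to O'$. The cochain $b'(\tilde D_1,\ldots,\tilde D_n)$ is the image of $\rho'(b')$ under this morphism.

The $m$th component of $\rho'(b')$ is an invariant tensor
\[
\sum p\ot\gamma\ot a_1\ot\cdots\ot a_m\in\big(P(m)\ot C(m)^*\ot N_n^m\big)^{S_m}.
\]
Its image acts on $X$ by the cooperation $X\to X^{\ot m}$ given by $\gamma$, then by the words $a_j$ in the coderivations $\tilde D_i$, and finally by $p$. Since $O'(1)$ is the opposite of the endomorphism algebra of $X$, each word acts as its reversal $\bar a_j$.

Now $\pr\tilde D_i=D_i\,\pr$. Moreover, the cooperation $\gamma$ followed by $\pr^{\ot m}$ vanishes on $C(l)$ for $l\neq m$, and on $C(m)$ its component indexed by the identity permutation is the pairing with $\gamma$. Hence the $m$th component of $\rho\theta(b')$ is
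\[
\sum\pm\,\gamma\ot p\ot\bar a_1\ot\cdots\ot\bar a_m\in\big(C(m)^*\ot P(m)\ot N_n^m\big)^{S_m},
\]
with the Koszul sign. So $\rho\theta=\sigma\rho'$ for a bijection $\sigma:\cS'(n)\to\cS(n)$. This bijection is a chain map because $\rho'$ is surjective. The lemma follows from Theorem~A(1).
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $\E\subset\End_\N$ be the dg suboperad of maps whose value lies in $\Z$ whenever one of their arguments does. Such a map induces an operation on $\N/\Z=\B$. Evaluation at the units identifies $\Hom_\B(\B^{\ot r},\B)$ with $\B(r)$. We thus have morphisms of dg operads
\[
\B'\longrightarrow\End_\N\longleftarrow\E\longrightarrow\B .
\]
The splitting of $\N$ decomposes $\End_\N(r)$ into the complexes $\Hom_\B(Y_1\ot\cdots\ot Y_r,Y_0)$ with $Y_i\in\{\B,\Z\}$. One of these is $\B(r)$, and all the others are contractible by Lemma~\ref{contr}. The complex $\E(r)$ is the sum of $\B(r)$ and some of the others. So the second and third arrows are quasi-isomorphisms. The first arrow followed by the projection onto $\B(r)$ is $\theta$, so it is a quasi-isomorphism by Lemma~\ref{theta}.

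Finally, the transpose of the canonical pair of $P$ is the canonical pair of $P^!$ with both members operadically suspended. Suspending $C$, $P$ and $O$ simultaneously changes neither $\g(O)$ nor $\B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{inv}]
A quasi-isomorphism $f:P\to\tilde P$ gives a Koszul pair $f\kappa$ and an operad map $\B_\kappa\to\B_{f\kappa}$. This map is a quasi-isomorphism by Theorem~A(1) and the filtration of $\cS(n)$ by $l$.

Next, any Koszul pair factors through a quasi-isomorphism $C\to BP$ to the bar construction \cite[Section~6.6]{LV}. Let $\beta:BP\to P$ be the universal pair. The first step, applied to $(BP)^*\to C^*$, gives $\B_{\beta'}\simeq\B_{\kappa'}$. By Theorem~B, $\B_\beta\simeq\B_\kappa$.
\end{proof}

\section{The small complexes and proof of Theorem~C}\label{secC}

For an infinitesimal $\Ass$-bimodule $M$, let $\Hoch(M)$ be the complex with $M(l)$ in degree $l-1$, $l\geq1$, and differential $\sum_k(-1)^kd^k$. Here $d^0m=\mu\circ_2m$, $d^km=m\circ_k\mu$ for $1\leq k\leq l$, and $d^{l+1}m=\mu\circ_1m$. If $\mu$ acts commutatively and $\kk$ has characteristic zero, the Harrison subcomplex $\Harr(M)$ of elements killed by the signed shuffles is a natural direct summand \cite{Ba}.

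Recall that $\Perm(l)$ has a basis $e_1,\ldots,e_l$, where $e_j$ marks the $j$th input. We have $\Dend^!=\Dias=\Ass\ot\Perm$ and $\Zinb^!=\Leib=\Lie\ot\Perm$, see \cite{L,Ch}. Under these identifications the canonical twisting morphisms are given by the associative element
\begin{equation}\label{mu}
\mu=e_1\ot{\prec}+e_2\ot{\succ}
\end{equation}
of $\Perm\ot\Dend$, respectively of $\Perm\ot\Zinb$. In the second case $x\succ y=y\prec x$ and $\mu$ is commutative.

The modules $N_n^l$, $l\geq0$, form a cosimplicial module $N_n$, the multilinear part of the cobar construction of $T$. With diagonal cofaces on tensor products, we have
\begin{align*}
\cS_\Ass(n)&\cong\Hoch(\Ass\ot N_n),&\cS_\Dend(n)&\cong\Hoch(\Perm\ot\Dend\ot N_n),\\
\cS_\Com(n)&\cong\Harr(\Com\ot N_n),&\cS_\Zinb(n)&\cong\Harr(\Perm\ot\Zinb\ot N_n).
\end{align*}
The following comparison is proved in Appendix~\ref{app}.

\begin{proposition}\label{prism}
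For every cosimplicial $\kk$-module $N$, the element \eqref{mu} induces quasi-isomorphisms
\begin{align*}
\Hoch(\Com\ot N)&\to\Hoch(\Perm\ot\Zinb\ot N),\\
\Hoch(\Ass\ot N)&\to\Hoch(\Perm\ot\Dend\ot N).
\end{align*}
\end{proposition}

Let $U:=N_1$, so that $U^l=\kk^l$. Its normalized complex is $\kk$ in cosimplicial degree $1$. By the Eilenberg--Zilber theorem, the cohomology of $U^{\ot r}$ is $\kk$ in cosimplicial degree $r$, generated by $w_1\ot\cdots\ot w_r$.

\begin{proof}[Proof of Theorem~C(1)]
The groups $\ZZ[S_l]$, $l\geq0$, form a cosimplicial group whose cohomology is $\ZZ$ in degree $0$. This is \cite[Theorem~13]{M}; we give a short integral version of the argument. The identity permutations span a constant direct summand. Any other permutation is uniquely $\sigma\times\id_m$ with $m\geq0$, where $\sigma$ does not fix its last letter. Filter by the size of $\sigma$. Exactly the last $m+1$ cofaces preserve this size, and each of them gives $\sigma\times\id_{m+1}$. So the graded pieces are sums of acyclic complexes $\ZZ\xrightarrow{\pm1}\ZZ\xrightarrow{0}\ZZ\xrightarrow{\pm1}\cdots$. In particular $\cS_\Ass(0)$ is acyclic.

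Let $n\geq1$. Choose a $\ZZ$-basis of $\Lie(J)$ for each nonempty $J\subset\{1,\ldots,n\}$. Consider products $\lambda_1\cdots\lambda_r$ of basis elements on disjoint sets, ordered by their least indices. By the Poincar\'e--Birkhoff--Witt theorem, they form a basis of the part of $T$ with no repeated letter. The coproduct splits such a product into complementary subproducts. Hence $N_n$ is a sum of copies of $U^{\ot r}$, one for each of the $n!$ products that involve all letters.

By the Eilenberg--Zilber theorem, $H^*(\cS_\Ass(n))$ is therefore free of rank $n!$. A basis is given by the cup products $\lambda_1\cup\cdots\cup\lambda_r$ of commutators of derivations. By Proposition~\ref{prism}, the same holds for $\cS_\Dend(n)$, and $\cS_\Dend(0)$ is acyclic.

For $P=\Ass$ and $P=\Dend$, the complex $\g(O)$ is that of an operad with multiplication, namely $O$ and $\Perm\ot O$ respectively. The non-unital brace operad $\Br$ acts on such complexes by natural formulas \cite{GV,Y}. This gives a morphism $\Br\to\B_P^{[1]}$. By the description of the basis and Theorem~A(1), it is onto in cohomology.

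The operad $\Br$ is quasi-isomorphic to the little disks chain operad with zero in arity $0$, see \cite{MS,BBM}. So $H^*(\Br(n))$ is free of rank $n!$ for $n\ge1$, and the surjection is an isomorphism. The case $\Dias$ follows from Theorem~B.
\end{proof}

\begin{proof}[Proof of Theorem~C(2)]
By Corollary~\ref{H0}, we must show that $H^*(\B_P)$ is concentrated in degree zero. By Theorem~B, it suffices to treat $\Com$, $\Zinb$ and $\PL$.

\smallskip\noindent{\bf Commutative and Zinbiel algebras.}
For $\Com$ we have $\F(r)=\Harr(U^{\ot r})$, a summand of $\Hoch(U^{\ot r})$. It is acyclic for $r=0$, and has cohomology $\kk w_1$ in degree zero for $r=1$.

For $r\geq2$, consider the functional that takes the alternating sum of the coefficients of the tensors $w_{\sigma(1)}\ot\cdots\ot w_{\sigma(r)}$. It vanishes on coboundaries and on Harrison cochains, but not on the generator of the cohomology of $\Hoch(U^{\ot r})$. Hence $\F(r)$ is acyclic, and Theorem~A(3) settles $\Com$. Taking Harrison summands in Proposition~\ref{prism} settles $\Zinb$.

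\smallskip\noindent{\bf Pre-Lie algebras.}
Let $W$ be spanned by $w_1,\ldots,w_r$. We have $\PL^!=\Perm$, and $\PL$ is spanned by rooted trees \cite{CL}. So $\F(r)[-1]$ is the multilinear part of the complex $G$ spanned by rooted trees with one marked vertex, whose vertices have degree $1$ and are labeled by $\Sym(W)$. We work in a fixed total polynomial degree in $W$. Then all filtrations below are finite in each cohomological degree.

The differential is $\delta_1+\delta_2+\delta_3$, as in \cite[Section~4]{DK}, which treats $W=0$:
\begin{itemize}
\item $\delta_1$ splits a vertex into a parent and a child, applies the coproduct to its label, and distributes its children in all ways; the parent keeps the mark if there is one;
\item $\delta_2$ attaches a new leaf labeled $1$, and cancels the terms of $\delta_1$ in which the new child is such a leaf;
\item $\delta_3$ adds a new root labeled $1$ and moves the mark to it.
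\end{itemize}

Let $Y\subset G$ be the subcomplex of trees marked at the root, and put $V:=\Sym^{\geq1}(W)[-1]$. The free Lie algebra $\Lie(V)$ is a subcomplex of $Y$. It is the Lie cobar construction of $\Sym(W)$, whose cohomology is $W[-1]$. Filter by the number of labels in $V$. On the associated graded, the inclusion becomes $\Lie(V)\to\mathrm{Tw}(\PL)(V)$, the vertices labeled $1$ being the Maurer--Cartan element. The map $\Lie\to\mathrm{Tw}(\PL)$ is a quasi-isomorphism, including in arity zero \cite[Theorems~3.3 and~5.1]{DK}. It follows that the projection $Y\to W[-1]$ onto one-vertex trees with linear labels is a quasi-isomorphism.

Next let $Y_0$ be the complex of unmarked trees with differential $\delta_1+\delta_2$. Removing the root identifies its underlying space with $\Sym(W)[-1]\ot\Sym(Y)$. Applying $Y\to W[-1]$ to the branches gives a chain map
\[
Y_0\longrightarrow\Sym(W)[-1]\ot\Sym(W[-1])
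\]
to the shifted polynomial de Rham complex.

Filter by the polynomial degree of the root label. In the associated graded, the root splits off only children labeled $1$. Those with no children of their own cancel against $\delta_2$. Those with one child supply $\delta_3$ on a branch. The others decrease the number of branches. A second filtration, by the number of branches, therefore leaves just the differential of $\Sym(Y)$. So the map is a quasi-isomorphism, and $H^*(Y_0)$ is spanned by the single vertex labeled $1$.

Finally, following \cite{DK}, filter $G/Y$ by the length $m\geq1$ of the path from the root to the mark. Cutting the edges of this path identifies the $m$th graded piece with $Y_0^{\ot(m+1)}$. Its cohomology is spanned by the linear tree with all labels $1$. The next differential splits one of the $m$ unmarked vertices, with alternating signs. It is an isomorphism for odd $m$ and zero for even $m$. Hence $G/Y$ is acyclic and $H^*(G)=W[-1]$. Theorem~A(3) finishes the proof.
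\end{proof}

It remains to treat $P=\Pois_d$. This operad is Koszul and self-dual up to suspension \cite[Section~13.3]{LV}. Writing $E$ for a second copy of it, we have
\[
\g(M)[-d]=\prod_{l\geq1}\big(E(l)\ot M(l)\ot\kk[-d]^{\ot l}\big)_{S_l}.
\]
The twisting morphism is the sum of $\text{bracket}\ot\text{product}$ and $\text{product}\ot\text{bracket}$ in $E(2)\ot P(2)$. Accordingly the differential is $\delta'+\delta''$. Each part substitutes its binary operation at an input, or applies it to the output and a new input.

The \emph{cup product} on $\g(O)[-d]$ is the commutative product in both factors, on disjoint sets of inputs \cite{T}. It is associative and commutative. The substitution terms of the differential are clearly derivations of it, and the output terms are derivations by the Leibniz rule in $E$ and in $P$.

Put $\F^+(r):=\F(r)[-d]$ for $r\geq1$, and $\F^+(0):=\kk\oplus\F(0)[-d]$, where $\kk$ is spanned by a closed unit of arity zero. The next lemma is a form of the K\"unneth property of higher Hochschild complexes, compare \cite{P}.

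\begin{lemma}\label{cup}
For $P=\Pois_d$ and $r\geq1$, the cup product with the cocycle $w_r$ is a quasi-isomorphism $\F^+(r-1)\to\F^+(r)$.
\end{lemma}

\begin{proof}
In this proof extend $E$ and $P$ by a unit in arity zero, and put $M(l):=P(l)\ot(\kk^l)^{\ot(r-1)}$ for $l\geq0$. One can substitute $1$ for an input of an element of $M$, using the Poisson unit and the counit of the symmetric coalgebra.

In an element of $\F^+(r)$, call $u$ the input that carries $w_r$. A monomial of $E$ is a product of Lie words. The multilinear Lie words containing $u$ have a basis consisting of the words $[y_1,[y_2,\ldots,[y_p,u]\ldots]]$. Let $q$ be the number of inputs outside the factor containing $u$. Suppressing degree shifts and the associated signs,
\[
\F^+(r)=\prod_{q\geq0}\prod_{p\geq0}\big(E(q)\ot M(q+p+1)\big)_{S_q},\qquad
\F^+(r-1)=\prod_{q\geq0}\big(E(q)\ot M(q)\big)_{S_q}.
\]

Filter both complexes by $q$. These filtrations are complete, and the associated graded of $\F^+(r-1)$ has zero differential. On $\F^+(r)$, each term of $\delta''$ creates a further factor in $E$ and so raises $q$. The terms of $\delta'$ raise $q$ unless they act on the factor containing $u$. Omitting the other $q$ inputs from the notation, the graded differential is, up to an overall sign,
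\begin{align*}
(\delta m)(y_1,\ldots,y_{p+1},u)={}&y_1\,m(y_2,\ldots,y_{p+1},u)+\sum_{i=1}^p(-1)^im(\ldots,y_iy_{i+1},\ldots,u)\\
&+(-1)^{p+1}m(y_1,\ldots,y_p,y_{p+1}u).
\end{align*}
The cup product with $w_r$ becomes the augmentation $M(q)\to M(q+1)$, $m\mapsto mu$.

Put $(sm)(y_1,\ldots,y_{p-1},u):=m(y_1,\ldots,y_{p-1},u,1)$ for $p\geq1$, and $sm:=m(1)\in M(q)$ for $p=0$. The operator $s$ is left inverse to the last coface and commutes with the other cofaces, the augmentation included. So $(-1)^ps$ is an $S_q$-equivariant contraction of the augmented complex. Our map is thus a quasi-isomorphism on graded pieces, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~C(3)]
By Theorem~A(2), in cohomology the intrinsic bracket is a derivation of the cup product and annihilates the constants. It has degree $-d$ on $\g(O)[-d]$. We therefore get a morphism of operads $R_d\ot\Pois_{d+1}\to H^*(\B^{[d]}_P)$ in positive arities.

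The source is the free right $\Lie$-module on $R_d\ot\Com$. By Theorem~A(3), the target is free on the suitably suspended $H^*(\F(r))$, $r\geq1$. Our morphism sends the generator $z\ot x_1\cdots x_r$ to $z\cup w_1\cup\cdots\cup w_r$. By Lemma~\ref{cup}, applied $r$ times, this is an isomorphism on generators.
\end{proof}

\appendix
\section{Two contracting homotopies}\label{app}

A \emph{pattern} is a sequence $t=(t_1,\ldots,t_l)$ of distinct real numbers, of which only the relative order is retained. We identify $\Zinb(l)$ with the functions on patterns. The monomial $x_{\sigma(1)}\prec(x_{\sigma(2)}\prec\cdots)$ is the indicator function of $t_{\sigma(1)}>t_{\sigma(2)}>\cdots$, and composition is
\[
(f\circ_ig)(t)=f\big(t_1,\ldots,\max(t_i,\ldots,t_{i+m-1}),\ldots\big)\,g(t_i,\ldots,t_{i+m-1}).
\]

\begin{proof}[Proof of Proposition~\ref{prism}]
{\bf The Zinbiel case.}
An element of arity $l$ in $A_2:=\Hoch(\Perm\ot\Zinb\ot N)$ is a function $f(t,j)\in N^l$ of a pattern $t$ and a marked position $j$. By \eqref{mu}, the cofaces are $(d^kf)(t,j)=d^k_Nf(d_k(t,j))$, with the following rules.
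\begin{itemize}
\item An inner face $d_k$ replaces $t_k,t_{k+1}$ by their maximum. The term is zero if the smaller of the two is marked.
\item An outer face deletes the first or the last entry. If that entry is unmarked, the term is zero when the entry is the largest. If it is marked, the term is zero unless the entry is the largest, and in that case one sums over all markings of the remaining pattern.
\end{itemize}

Let $A_1\subset A_2$ be the subcomplex of functions that vanish unless the largest entry is marked. Its elements are functions of $t$ alone, and its faces merge or delete entries without exceptions. The image $A_0\subset A_1$ of $\Hoch(\Com\ot N)$ consists of the constant functions. We contract $A_1/A_0$ and $A_2/A_1$, both of which vanish in arity one.

For $A_1/A_0$, let $0\leq i\leq l$. Define $h_it$ by inserting a new entry in position $i+1$, and then making this entry and all later ones an increasing sequence above $t_1,\ldots,t_i$. From the definition,
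\begin{equation}\label{id}
\begin{aligned}
d_kh_i&=h_{i-1}d_k\quad(k<i),&\qquad d_ih_i&=d_ih_{i-1},\\
d_kh_i&=h_id_{k-1}\quad(k>i+1),&d_{l+1}h_l&=\id,
\end{aligned}
\end{equation}
where the identity $d_ih_i=d_ih_{i-1}$ holds for $0<i\leq l$. Let $s^i:N^{l+1}\to N^l$ be the codegeneracies, and put
\[
(hf)(t):=\sum_{i=0}^l(-1)^is^if(h_it).
\]
Write $\delta$ for the differential. By \eqref{id} and the cosimplicial identities, all terms of $\delta h+h\delta$ cancel except two:
\[
(\delta hf+h\delta f)(t)=f(d_0h_0t)-f(t).
\]
The pattern $d_0h_0t$ is increasing, so the first term lies in $A_0$. Since $h$ preserves $A_0$, the operator $-h$ contracts $A_1/A_0$.

The quotient $A_2/A_1$ consists of functions on the pairs $(t,j)$ with $t_j$ not the largest entry. In it, deleting a marked entry always gives zero. For $j\leq i\leq l$, define $h_i(t,j)$ as follows. Insert a new entry in position $i+1$. Leave the largest entry of $t$ unchanged. Make the new entry and all other later entries an increasing sequence just below the largest one, and above all the remaining entries. The mark stays at $j$.

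This construction preserves which entry is largest, as well as the relative order of $t_1,\ldots,t_i$. So the identities \eqref{id} hold again, including the cases in which both sides are zero. The identity $d_ih_i=d_ih_{i-1}$ now holds for $j<i\leq l$. Moreover $d_jh_j=0$, because the new entry exceeds the marked one. Put
\[
(hf)(t,j):=\sum_{i=j}^l(-1)^is^if(h_i(t,j)).
\]
A nonzero face $d_k$ moves the mark to $j-1$ if $k<j$, and leaves it at $j$ otherwise. So the ranges of summation in $\delta h$ and $h\delta$ match under \eqref{id}. The same cancellation as before gives $\delta h+h\delta=-\id$. This proves the first statement.

\smallskip\noindent{\bf The dendriform case.}
Send $x\prec y$ to $(x\prec y)\ot xy$ and $x\succ y$ to $(y\prec x)\ot xy$. This defines an embedding $\Dend\subset\Zinb\ot\Ass$. It takes a planar binary tree to the indicator function of the patterns having that decreasing tree, as in \cite{LR}. The image consists of the sums $\sum_wf_w\ot w$, over words $w\in S_l$, with the following property:
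\begin{itemize}
\item[$(*)$] $f_w(t)$ depends only on where $t$ attains its maximum on each interval of consecutive letters of $w$.
\end{itemize}

Apply the Zinbiel case to the cosimplicial module $\kk[S_\bullet]\ot N$, in which $s^i$ erases the letter $i+1$ of a word. Then $\Hoch(\Perm\ot\Dend\ot N)$ is the subcomplex of $A_2$ defined by $(*)$. It contains $A_0=\Hoch(\Ass\ot N)$. The data in $(*)$ determine the position of the largest entry. So $(*)$ is preserved by restricting a function to the pairs whose largest entry is marked, or to those whose largest entry is unmarked. It remains to check that both homotopies preserve $(*)$.

Let $w$ be a word in $l+1$ letters, let $w'$ be obtained from it by erasing $i+1$ and renumbering, and let $J$ be an interval of $w$. We locate the maximum of $h_it$ on $J$. For the second homotopy, if $J$ contains the largest entry of $t$, the maximum is there. In all other cases, if $J$ contains a letter greater than $i$, the maximum is at its greatest letter. If it does not, then $J$ is an interval of $w'$ on which $h_it$ and $t$ agree. In each case the position is determined by the maxima of $t$ on the intervals of $w'$. Both contractions therefore restrict, which proves the second statement.
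\end{proof}

\noindent{\bf Problem.}
Determine the homotopy type of the operad $\B_{\Pois_d}$. In particular, is it formal?

\end{document}
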